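\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{con}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\D}{\mathscr{D}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dv}{\mathsf{d}^v}
\newcommand{\dhor}{\mathsf{d}^h}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\cof}{\mathsf{cof}}
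\newcommand{\tfib}{\mathsf{tfib}}
\newcommand{\tcof}{\mathsf{tcof}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}

\title[The symmetry of the bivariant $\mathsf{S}_\bullet$-construction]{A short proof of the symmetry theorem for the bivariant parasimplicial $\mathsf{S}_\bullet$-construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The bivariant parasimplicial $\mathsf{S}_\bullet$-construction of a stable derivator is an array of stable derivators $\D_{n,k}$ modelled on the higher Auslander algebras of type A. Beckert's symmetry theorem provides involutive equivalences $\D_{n,k}\simeq\D_{k-1,n+1}$ which commute with a rotation and exchange the horizontal and vertical structure morphisms.

We give a short proof of the complete theorem for arbitrary stable derivators. First we show that an autoequivalence of $\D_{n,k}$ which fixes the evaluations on a slice is isomorphic to the identity. Then three computations of total fibers show that Beckert's duality morphism is an equivalence whose square is a shift of the rotation. The symmetry theorem follows, and so does the uniqueness of the equivalences.
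\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Waldhausen's $\mathsf{S}_\bullet$-construction arranges a string of morphisms and all of its cofibers in a diagram of bicartesian squares. Replacing squares by cubes gives the higher $\mathsf{S}_\bullet$-constructions \cite{Po,Dy}, which over a field are governed by the higher Auslander algebras of type A \cite{Iy,DJW}. For a stable derivator $\D$, Beckert \cite{Be} assembled them into an array of stable derivators $\D_{n,k}$. Each entry has a base point $\xi$ and a rotation $\s_3^*$, which over a field is the Serre functor. Neighbouring entries are linked by vertical and horizontal face morphisms and their iterated adjoints. The main result of \cite{Be} is the following symmetry of this array, stated in full as Theorem~\ref{thm:main}.

\begin{thm*}[Beckert]
For $n\geq1$ and $k\geq2$ there are equivalences
\[
\Phi_{n,k}\colon\D_{n,k}\to\D_{k-1,n+1}
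\]
which are inverse to each other in pairs, commute with $\s_3^*$ and with evaluation at $\xi$, and exchange horizontal and vertical structure morphisms. For $k=2$ they are the duality between strings of morphisms and cubes supported on a path.
\end{thm*}

The proof in \cite[\S\S7--10]{Be} first analyzes the adjoints of the horizontal faces and their interaction with the vertical faces. It then treats $k=2$ separately, and passes to the general case by an induction on $n+k$ through morphisms of recollements. Involutivity requires a further comparison of two dual constructions.

In the linear setting there are other routes to the underlying derived equivalence. Dyckerhoff--Jasso--Lekili \cite{DJL} obtain it over a commutative ring from Koszul duality and Fukaya categories of symmetric products of disks. Over a field it also follows from Gottesman's derived equivalence between higher Auslander algebras and lattices of partitions in a rectangle \cite{Go}; see also \cite{Pa}. These arguments do not apply to general stable derivators.

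Our proof is direct and uniform in $n$ and $k$. It uses no recollements and no description of the horizontal adjoints. Put $d=k-1$. We keep Beckert's duality morphism $\D_{n,d+1}\to\D_{d,n+1}$, denote it by $\K_{n,d}$, and prove the relation
\begin{equation}\label{eq:intro}
\K_{d,n}\circ\K_{n,d}\cong\Omega^{nd}\circ\s_3^*.
\end{equation}
It implies at once that $\K$ commutes with $\s_3^*$, and that $\K$ becomes an involution after composing with a power of $\s_3^*$. There are two ingredients.
\begin{itemize}
\item An equivalence with target $\D_{n,k}$ is determined by its values at the individual points of the fundamental slice (Theorem~\ref{thm:rigid}). Hence \eqref{eq:intro} can be checked one point at a time.
\item At a point $\lambda$ of the slice we consider the value $\lambda^*$, the total cofiber $\CC_\lambda$ of the unit cube ending at $\lambda$, and the total fiber $\FF_\lambda$ of the unit cube starting at $\lambda$. Up to shifts and a relabelling of the points, precomposition with $\K$ turns $\FF$ into the value and the value into $\CC$ (Proposition~\ref{prop:values}). Precomposition with $\s_3^*$ turns $\FF$ into $\CC$ (Proposition~\ref{prop:serre}).
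\end{itemize}

Several ideas are borrowed. The morphism $\K$ and its adjoint are those of \cite[\S10]{Be}. The results of \S\ref{sec:dnk} up to Definition~\ref{defn:faces} are also from \cite{Be}, building on \cite{GS}; we reprove them along the same lines, so that no result of \cite{Be} is assumed. The view of the symmetry as Koszul duality is from \cite{DJL}, and \eqref{eq:intro} is modelled on the classical fact that dualizing an exceptional collection twice gives the Serre functor \cite{Bo}. Theorem~\ref{thm:rigid} has a linear precedent in Rognerud's criterion for the fractional Calabi--Yau property of posets \cite[Thm.~3.1]{Ro}. Its proof was suggested by the use of the diagram $X(\min(i,j))$ at the end of \cite[\S9]{Be}.

In \S\ref{sec:prelim} we list the general facts about derivators and cubes that we use. In \S\ref{sec:dnk} we introduce the derivators $\D_{n,k}$, and in \S\ref{sec:rigid} we prove their rigidity. The morphism $\K$ is studied in \S\ref{sec:koszul}. Finally, \S\ref{sec:main} contains the proofs of \eqref{eq:intro} and of the symmetry theorem.

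\section{Preliminaries on derivators and cubes}\label{sec:prelim}

Throughout, $\D$ is a stable derivator, not necessarily strong. We use the following conventions and basic facts \cite{Gr}.
\begin{itemize}
\item We write $X\in\D^A$ if $X\in\D(A\times I)$ for some small category $I$, and $X(a)=a^*X$. A morphism of diagrams is invertible if it is so at every $a\in A$.
\item An isomorphism between morphisms of derivators is an invertible modification. Formulas involving a variable diagram are meant in this sense. All morphisms of derivators below are exact, so they commute with $\Sigma$, $\Omega$, fibers and cones.
\item Kan extensions are computed pointwise, and they are fully faithful along fully faithful functors. Right Kan extension along a sieve and left Kan extension along a cosieve are extension by zero.
\item If $u\dashv v$, then $v^*\dashv u^*$, so $u_!\cong v^*$. Moreover $v$ is homotopy final.
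\item Intervals in posets are written $[x,y]$, and $\one=(1,\dots,1)$.
\end{itemize}

\begin{con}
Let $F,C\colon\D^{[1]}\to\D$ be the fiber and the cone. They vanish exactly on invertible morphisms, and $C\cong\Sigma F$. The autoequivalence $\fib$ of $\D^{[1]}$ sends $x_0\to x_1$ to $F(x_0\to x_1)\to x_0$. Its inverse is $\cof$, and
\begin{equation}\label{eq:fib}
0^*\fib\cong F,\qquad 1^*\fib\cong0^*,\qquad F\,\fib\cong\Omega\,1^*.
\end{equation}
For a finite set $G$, let $\square^G=[1]^G$ be the poset of subsets of $G$. By exactness, operations in different coordinates commute. Applying $\fib$, $\cof$, $F$ or $C$ in all coordinates defines $\fib^G$, $\cof^G$, the \textbf{total fiber} $\tfib$ and the \textbf{total cofiber} $\tcof\cong\Sigma^{|G|}\tfib$. For $Z\in\D^{\square^G}$ and disjoint subsets $T,E\subseteq G$, applying \eqref{eq:fib} in each coordinate gives
\begin{equation}\label{eq:face}
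\tfib\bigl((\fib^GZ)|_{[T,T\cup E]}\bigr)\cong\Omega^{|E|}\,\tfib\bigl(Z|_{[E,G\setminus T]}\bigr).
\end{equation}
For $E=\emptyset$ the left side is the value of $\fib^GZ$ at $T$.
\end{con}

A cube is \textbf{cocartesian} if it is left Kan extended from the complement of its final vertex, and \textbf{cartesian} in the dual situation. We use the following standard fact \cite[Prop.~9.2, Cor.~9.3]{BG}: \emph{a cube in a stable derivator is cocartesian if and only if it is cartesian, if and only if its total fiber vanishes.} Such cubes are called \textbf{bicartesian}.

\begin{rmk}\label{rmk:cubes}
Taking the fiber in one chosen coordinate last or first gives the following rules.
\begin{enumerate}
\item A cube is bicartesian if and only if the map between the total fibers of two opposite faces is invertible. Hence concatenations of bicartesian cubes are bicartesian.
\item If all edges in one direction are invertible, the total fiber vanishes.
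\item If $Z$ vanishes on a face $\{S\mid g\in S\}$, then $\tfib Z$ is the total fiber of the opposite face, and dually for $\tcof$. In particular, $\tfib Z\cong Z(\emptyset)$ if $Z$ is concentrated at $\emptyset$, and $\tfib Z\cong\Omega^{|G|}Z(G)$ if $Z$ is concentrated at $G$.
\end{enumerate}
\end{rmk}

\section{The derivators \texorpdfstring{$\D_{n,k}$}{Dnk}}\label{sec:dnk}

From now on $n,d\geq1$ and $N=n+d+1$. The symmetry to be proved exchanges $n$ and $d$.

\begin{defn}
Let $P=P_{n,d}\subset\Z^{d+1}$ be the poset of all $f=(f_0,\dots,f_d)$ with
\[
f_0\leq f_1\leq\dots\leq f_d\leq f_{d+1}:=f_0+N.
\]
We call $f$ \textbf{injective} if all these inequalities are strict. In this case the \textbf{elementary cube} $[f,f+\one]\subset\Z^{d+1}$ lies in $P$. Let
\[
\sS_{n,d}=\D_{n,d+1}\subseteq\D^P
\]
consist of the diagrams that vanish at the non-injective points and are bicartesian on all elementary cubes. We put $\xi=(0,1,\dots,d)$ and define automorphisms of $P$ by
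\[
\s_1f=f+\one,\qquad\s_2f=(f_1,\dots,f_{d+1}),\qquad\s_3=\s_1^{-1}\s_2.
\]
\end{defn}

The defining conditions are preserved by Kan extensions in the parameter category $I$, so $\sS_{n,d}$ is a stable derivator. A \textbf{parasimplicial map} $\varphi\colon\Lambda_{N-1}\to\Lambda_{N'-1}$ is a monotone map $\Z\to\Z$ with $\varphi(x+N)=\varphi(x)+N'$. For $N'=n'+d+1$ it induces a map $\varphi\colon P_{n,d}\to P_{n',d}$, coordinatewise, which commutes with $\s_2$.

\begin{lem}\label{lem:box}
Let $X\in\sS_{n,d}$ and $f\leq g\leq\s_2f$. Then $X$ is bicartesian on the cube $\ep\mapsto(f_i+\ep_i(g_i-f_i))_i$, where $\ep\in\{0,1\}^{d+1}$.
\end{lem}

\begin{proof}
Since $g_i\leq f_{i+1}$, the whole box $[f,g]\subset\Z^{d+1}$ lies in $P$. If $f_i=g_i$ for some $i$, apply Remark~\ref{rmk:cubes}(ii). Otherwise the cube is a concatenation of unit cubes starting at points $x$ with $f_i\leq x_i<g_i\leq f_{i+1}$, and these points are injective.
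\end{proof}

\begin{prop}\label{prop:basic}
\begin{enumerate}
\item Every parasimplicial map induces a morphism $\varphi^*\colon\sS_{n',d}\to\sS_{n,d}$, and this morphism has all iterated left and right adjoints.
\item The $\s_i^*$ are autoequivalences of $\sS_{n,d}$ with $\s_2^*\cong\Sigma^d$ and $(\s_3^*)^N\cong\Sigma^{nd}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The map $\varphi$ preserves non-injective points. If $f$ is injective, then $\varphi f\leq\varphi(f+\one)\leq\s_2\varphi f$, so Lemma~\ref{lem:box} applies to the image of the elementary cube at $f$. The adjoints $y\mapsto\min\{x\mid y\leq\varphi x\}$ and $y\mapsto\max\{x\mid\varphi x\leq y\}$ of $\varphi$ are again parasimplicial, and their inverse images are adjoint to $\varphi^*$.

(ii) The $\s_i$ permute the injective points and, up to reordering coordinates, the elementary cubes. Pulling $X\in\sS_{n,d}$ back along $(f,\ep)\mapsto(f_{i+\ep_i})_i$ gives a $(d+1)$-cube in $\D^P$ with initial vertex $X$ and final vertex $\s_2^*X$. It is bicartesian by Lemma~\ref{lem:box}. Its other vertices vanish, because a non-constant $\ep$ has $\ep_i=1$ and $\ep_{i+1}=0$ for some $i\in\Z/(d+1)$, and then $(f_{i+\ep_i})_i$ is not injective. So $X\cong\Omega^d\s_2^*X$ by Remark~\ref{rmk:cubes}(i),(iii). Finally, $\s_1^N=\s_2^{d+1}$ gives $\s_3^N=\s_2^n$.
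\end{proof}

\begin{defn}
The \textbf{slice} $Sl\subset P$ is the interval between $\xi$ and
\[
\s_3^d\xi=(0,n+1,\dots,n+d).
\]
Note that a point $f\in P$ with $f_0=0$ is non-injective or lies in $Sl$. We identify $a\in[n]^d$ with $(0,a_1+1,\dots,a_d+d)$. Then
\[
Sl=\{a\in[n]^d\mid a_i\leq a_{i+1}+1\text{ for all }i<d\},
\]
and the injective points of $Sl$ form the set
\[
L=L_{n,d}=\{\lambda\in[n]^d\mid\lambda_1\leq\dots\leq\lambda_d\}.
\]
Let $sl\sS_{n,d}\subseteq\D^{Sl}$ and $\sA_{n,d}\subseteq\D^{[n]^d}$ consist of the diagrams that vanish outside $L$.
\end{defn}

\begin{thm}\label{thm:slice}
The restriction morphisms $\sS_{n,d}\xrightarrow{sl^*}sl\sS_{n,d}\leftarrow\sA_{n,d}$ are equivalences.
\end{thm}

\begin{proof}
Let $D\subset P$ be the set of non-injective points. Consider the subposets
\[
A_0=Sl,\quad A_1=Sl\cup D_{\geq\xi},\quad A_2=P_{\geq\xi},\quad A_3=A_2\cup D,\quad A_4=P.
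\]
Let $\sE_j\subseteq\D^{A_j}$ consist of the diagrams that vanish on $D\cap A_j$ and are bicartesian on the elementary cubes contained in $A_j$. We show that each restriction $\sE_{j+1}\to\sE_j$ is an equivalence. The inclusion $A_0\subset A_1$ is a sieve and $A_2\subset A_3$ is a cosieve. Both add only points of $D$ and no elementary cubes, so extension by zero is an inverse in these two cases.

The inclusion $u\colon A_1\to A_2$ adds the injective points $f$ with $f_0\geq1$. These are exactly the final vertices of the elementary cubes in $A_2$. For such an $f$, the inclusion of $[f-\one,f]\setminus\{f\}$ into $\{x\in A_2\mid x<f\}$ has the left adjoint $x\mapsto\max(x,f-\one)$, so it is homotopy final. By the pointwise formula, a diagram on $A_2$ is therefore left Kan extended from $A_2\setminus\{f\}$ if and only if it is cocartesian on $[f-\one,f]$. Hence $u_!$ maps $\sE_1$ to $\sE_2$. For $X\in\sE_2$ the counit $u_!u^*X\to X$ is invertible on $A_1$. It is invertible at the new points by induction on $\sum f_i$, since a morphism of cocartesian cubes that is invertible away from the final vertex is invertible.

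The inclusion $A_3\subset A_4$ adds the injective points with $f_0<0$. These are the initial vertices of the remaining elementary cubes, and $\sum f_i$ is bounded above on them. So the dual argument applies.

Finally, the inclusion $\iota\colon Sl\to[n]^d$ has a right adjoint $\pi$, given by $\pi(a)_d=a_d$ and $\pi(a)_i=\min(a_i,\pi(a)_{i+1}+1)$. If $a\notin Sl$, then $\pi(a)_i=\pi(a)_{i+1}+1$ for some $i$, so $\pi(a)\notin L$. Thus $\pi^*$ maps $sl\sS_{n,d}$ to $\sA_{n,d}$. We have $\iota^*\pi^*=\id$, and $\pi^*\iota^*X\to X$ is pointwise invertible for $X\in\sA_{n,d}$.
\end{proof}

We use Theorem~\ref{thm:slice} to identify $\sS_{n,d}$ with $\sA_{n,d}$.

\begin{defn}\label{defn:faces}
Let $\dd_i\colon\Lambda_{N-1}\to\Lambda_N$ be the parasimplicial map with $\dd_i(x)=x$ for $i-N\leq x<i$. Put $k=d+1$.
\begin{enumerate}
\item The \textbf{vertical face morphism} is $\dv_{n,k}=\dd_k^*\colon\D_{n+1,k}\to\D_{n,k}$.
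\item The \textbf{horizontal face morphism} $\dhor_{n,k}\colon\D_{n,k+1}\to\D_{n,k}$ is given on slices by restriction along $(0,f_1,\dots,f_d)\mapsto(0,1,f_1+1,\dots,f_d+1)$.
\end{enumerate}
For a morphism $H$ and $a\geq0$ we write $H[a]$ and $H[-a]$ for its $a$-fold right and left adjoint.
\end{defn}

On the derivators $\sA$, the morphism $\dhor$ is restriction along $x\mapsto(0,x)$, and $\dd_1^*$ is restriction along $x\mapsto x+\one$. From $\dd_{i+1}\s_1=\s_1\dd_i$ we obtain
\begin{equation}\label{eq:conj}
\dd_{i+1}^*\,\s_3^*=\s_3^*\,\dd_i^*.
\end{equation}

\begin{defn}
For $\lambda\in L$ let $|\lambda|=\sum\lambda_i$, $\lambda^-_i=\max(\lambda_i-1,0)$ and $\lambda^+_i=\min(\lambda_i+1,n)$. The intervals $[\lambda^-,\lambda]$ and $[\lambda,\lambda^+]$ in $[n]^d$ are cubes, possibly of dimension less than $d$. Define $\CC_\lambda,\FF_\lambda\colon\sA_{n,d}\to\D$ by
\[
\CC_\lambda X=\tcof\bigl(X|_{[\lambda^-,\lambda]}\bigr),\qquad\FF_\lambda X=\tfib\bigl(X|_{[\lambda,\lambda^+]}\bigr).
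\]
\end{defn}

\begin{prop}\label{prop:serre}
For $\lambda\in L$ there is an isomorphism $\FF_\lambda\,\s_3^*\cong\CC_\lambda$.
\end{prop}

\begin{proof}
Write $\lambda$, as a point of $P$, in the form $(0,h+\one)$ with $h\in\Z^d$. Let $\ep$ range over $\{0,1\}^d$. The points $(0,h+\ep)$ and $(0,h+\one+\ep)$ lie in $P$. Those in the slice form the cubes $[\lambda^-,\lambda]$ and $[\lambda,\lambda^+]$, and the others are non-injective. So Remark~\ref{rmk:cubes}(iii) gives, for $X\in\sS_{n,d}$,
\[
\CC_\lambda X\cong\tcof_\ep X(0,h+\ep),\qquad\FF_\lambda X\cong\tfib_\ep X(0,h+\one+\ep).
\]
The point $\s_3\lambda=(h,N-1)$ is injective, so $X$ is bicartesian on the elementary cube starting there. Using Remark~\ref{rmk:cubes}(i) and then $\s_2^*\cong\Sigma^d$, we obtain
\begin{align*}
\FF_\lambda\s_3^*X&\cong\tfib_\ep X(h+\ep,N-1)\cong\tfib_\ep X(h+\ep,N)\\
&\cong\Sigma^d\,\tfib_\ep X(0,h+\ep)\cong\CC_\lambda X.\qedhere
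\end{align*}
\end{proof}

\section{Rigidity}\label{sec:rigid}

In this section $\sS=\sS_{n,d}$, and $\Theta$ is an autoequivalence of $\sS$ such that
\begin{equation}\label{eq:hyp}
\lambda^*\Theta\cong\lambda^*\qquad\text{for all }\lambda\in L.
\end{equation}
No compatibility between these isomorphisms is assumed. Both sides vanish at non-injective points, so $g^*\Theta\cong g^*$ for every $g\in P$ with $g_0=0$.

\begin{lem}\label{lem:local}
Let $\kappa\colon\Lambda_{N-1}\to\Lambda_{N-1}$ satisfy $\id\leq\kappa=\kappa\circ\kappa$ and $\kappa(0)=0$. Then $\Theta$ preserves the essential image of $\kappa^*\colon\sS\to\sS$.
\end{lem}

\begin{proof}
On each category $\sS(I)$, the transformation $\id\to\kappa^*$ exhibits $\kappa^*$ as an idempotent monad. Its essential image therefore consists of the objects $Y$ such that $\operatorname{Hom}(w,Y)$ is bijective for all morphisms $w$ inverted by $\kappa^*$. By Theorem~\ref{thm:slice}, $\kappa^*$ inverts $w$ if and only if $w$ is invertible at $\kappa g$ for all $g\in Sl$. These points have $(\kappa g)_0=0$. So by \eqref{eq:hyp}, $\kappa^*$ inverts $w$ if and only if it inverts $\Theta w$. Since $\Theta$ is an equivalence, the claim follows.
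\end{proof}

\begin{thm}\label{thm:rigid}
An autoequivalence $\Theta$ of $\sS_{n,d}$ satisfying \eqref{eq:hyp} is isomorphic to the identity.
\end{thm}

\begin{proof}
The idea is to write each $f\in Sl$ as $\varphi_f(\xi)$, with $\varphi_f$ monotone in $f$, and to connect the pairs $(\id,f)$ and $(\varphi_f,\xi)$ by a zigzag. Only the isomorphism \eqref{eq:hyp} at $\xi$ then enters the construction. The others serve to check that the zigzag is invertible.

For $f=(0,f_1,\dots,f_d)\in Sl$ and $0\leq i\leq d$, define $g^i_f\in Sl$ and a parasimplicial map $\varphi^i_f\colon\Lambda_{N-1}\to\Lambda_{N-1}$ by
\[
g^i_f=(0,1,\dots,i,f_{i+1},\dots,f_d),\qquad
\varphi^i_f(x)=\begin{cases}f_x&0\leq x\leq i,\\ \max(x,f_i)&i\leq x\leq N-1.\end{cases}
\]
These are well defined because $i\leq f_i\leq N-1$, and both are monotone in $f$. We have $\varphi^0_f=\id$, $g^0_f=f$ and $g^d_f=\xi$. For $1\leq i\leq d$ we have
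\begin{equation}\label{eq:zigzag}
\varphi^{i-1}_f\leq\varphi^i_f,\qquad g^i_f\leq g^{i-1}_f,\qquad
\varphi^{i-1}_fg^{i-1}_f=\varphi^i_fg^{i-1}_f=\varphi^i_fg^i_f=f.
\end{equation}
Let $M^i\colon\sS\to\sS^{Sl}$ be the inverse image along $Sl\times P\to P$, $(f,g)\mapsto\varphi^i_fg$. It is well defined by Proposition~\ref{prop:basic}(i). Let $R^j\colon\sS^{Sl}\to\D^{Sl}$ be the inverse image along $f\mapsto(f,g^j_f)$. Put $Z^{i,j}=R^j\,\Theta^{Sl}M^i$, so that
\[
(Z^{i,j}X)(f)\cong\bigl(\Theta(\varphi^i_f)^*X\bigr)(g^j_f).
\]
Then $Z^{0,0}\cong sl^*\Theta$. Since $R^d=(\xi^*)^{Sl}$ and $\xi^*\Theta\cong\xi^*$, we also have $Z^{d,d}\cong R^dM^d=sl^*$. The inequalities in \eqref{eq:zigzag} induce modifications
\[
Z^{i-1,i-1}\longrightarrow Z^{i,i-1}\longleftarrow Z^{i,i}\qquad(1\leq i\leq d).
\]
We check that both are invertible at every $f\in Sl$.
\begin{enumerate}
\item The first is $(g^{i-1}_f)^*\Theta$ applied to $(\varphi^{i-1}_f)^*X\to(\varphi^i_f)^*X$. By \eqref{eq:hyp} it is isomorphic to $X(\varphi^{i-1}_fg^{i-1}_f)\to X(\varphi^i_fg^{i-1}_f)$, which is the identity of $X(f)$.
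\item The second is the structure map $Y(g^i_f)\to Y(g^{i-1}_f)$ of $Y=\Theta(\varphi^i_f)^*X$. Let $\kappa$ be the parasimplicial map that sends $[i,f_i]$ to $f_i$ and fixes the other elements of $[0,N-1]$. Then $\varphi^i_f\kappa=\varphi^i_f$, so $(\varphi^i_f)^*X$ lies in the image of $\kappa^*$. By Lemma~\ref{lem:local}, $Y$ lies in the essential image of $\kappa^*$. Since $\kappa g^i_f=\kappa g^{i-1}_f$, the structure map is invertible.
\end{enumerate}
Hence $sl^*\Theta\cong sl^*$, and $\Theta\cong\id$ by Theorem~\ref{thm:slice}.
\end{proof}

\section{The duality morphism}\label{sec:koszul}

\begin{con}\label{con:K}
Let $G=\{1,\dots,d\}\times\{1,\dots,n\}$, and regard $(i,j)$ as the cell in column $i$ and row $j$ of a rectangle. Define $c\colon[n]^d\to\square^G$ and $r\colon[d]^n\to\square^G$ by
\[
c(a)=\{(i,j)\mid j\leq a_i\},\qquad r(b)=\{(i,j)\mid i\leq b_j\}.
\]
For $\lambda\in L_{n,d}$ put $\lambda^\dagger_j=\#\{i\mid\lambda_i<j\}$. Then $\lambda^\dagger\in L_{d,n}$, and $r(\lambda^\dagger)$ is the complement of $c(\lambda)$. Hence $\lambda^{\dagger\dagger}=\lambda$ and $|\lambda|+|\lambda^\dagger|=nd$.

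The map $c$ has a right adjoint $p$, where $p(S)_i$ is the largest $j\geq0$ with $(i,1),\dots,(i,j)\in S$. Thus $c_!\cong p^*$, and
\begin{equation}\label{eq:gap}
p\bigl(S\cup\{(i,j')\}\bigr)=p(S)\quad\text{if }(i,j)\notin S\text{ for some }j<j'.
\end{equation}
We define an adjoint pair
\[
\K=\K_{n,d}=r^*\,\fib^G\,c_!\colon\D^{[n]^d}\rightleftarrows\D^{[d]^n}\colon\K^\vee=c^*\,\cof^G\,r_*.
\]
\end{con}

\begin{prop}\label{prop:values}
The adjunction restricts to $\K\colon\sA_{n,d}\rightleftarrows\sA_{d,n}\colon\K^\vee$. For $\lambda\in L_{n,d}$ the restricted morphisms satisfy
\begin{align}
(\lambda^\dagger)^*\K&\cong\Omega^{|\lambda|}\CC_\lambda,&\FF_{\lambda^\dagger}\K&\cong\Omega^{|\lambda|}\lambda^*,\label{eq:K}\\
\lambda^*\K^\vee&\cong\Sigma^{|\lambda|}\FF_{\lambda^\dagger},&\CC_\lambda\K^\vee&\cong\Sigma^{|\lambda|}(\lambda^\dagger)^*.\label{eq:Kvee}
\end{align}
\end{prop}

\begin{proof}
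Let $X\in\sA_{n,d}$. By \eqref{eq:face}, $\K X(b)$ is the total fiber of $p^*X$ on the cube $[\emptyset,G\setminus r(b)]$.
\begin{enumerate}
\item Suppose that $b_j>b_{j+1}$, and put $i=b_j$. Then $G\setminus r(b)$ contains $(i,j+1)$ but not $(i,j)$. By \eqref{eq:gap} the cube is constant in the direction $(i,j+1)$, so $\K X(b)=0$. Thus $\K X\in\sA_{d,n}$.

\item For $b=\lambda^\dagger$ the cube is $[\emptyset,c(\lambda)]$. Let $E=c(\lambda)\setminus c(\lambda^-)$ be the set of top cells of the columns of $c(\lambda)$, and take the fibers in the directions $E$ first. This leaves a cube indexed by the subsets $S\subseteq c(\lambda^-)$. If $S$ misses a cell in column $i$, then \eqref{eq:gap} applies to the direction $(i,\lambda_i)$, so the value at $S$ is zero. The value at the final vertex is $\tfib(X|_{[\lambda^-,\lambda]})\cong\Omega^{|E|}\CC_\lambda X$. By Remark~\ref{rmk:cubes}(iii), $\K X(\lambda^\dagger)\cong\Omega^{|\lambda|}\CC_\lambda X$.

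\item Now let $E=\{(i,j)\mid\lambda_{i-1}<j\leq\lambda_i\}$, with $\lambda_0=0$, be the set of leftmost cells of the rows of $c(\lambda)$. Then $r$ identifies $[\lambda^\dagger,(\lambda^\dagger)^+]$ with $[r(\lambda^\dagger),r(\lambda^\dagger)\cup E]$. So \eqref{eq:face} gives
\[
\FF_{\lambda^\dagger}\K X\cong\Omega^{|E|}\,\tfib\bigl(p^*X|_{[E,c(\lambda)]}\bigr).
\]
Let $E\subseteq S\subsetneq c(\lambda)$, and choose $(i,j)\in c(\lambda)\setminus S$ with $i$ minimal. Since $(i,j)\notin E$, we have $i\geq2$ and $p(S)_i<j\leq\lambda_{i-1}=p(S)_{i-1}$. Hence $X(p(S))=0$. The cube is therefore concentrated at its final vertex, with value $X(\lambda)$, and $\FF_{\lambda^\dagger}\K X\cong\Omega^{|\lambda|}X(\lambda)$.
\end{enumerate}
The statements about $\K^\vee$ are dual. Indeed, consider the order-reversing bijections given by
\[
\bar a_i=n-a_{d+1-i},\quad\bar b_j=d-b_{n+1-j},\quad\bar S=\{(i,j)\mid(d+1-i,n+1-j)\notin S\}.
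\]
They commute with $c$, $r$ and $\dagger$, and they preserve $L_{n,d}$ and $L_{d,n}$. They identify $\K^\vee$ with the morphism $\K_{d,n}$ for $\D^{\mathrm{op}}$, exchanging $\FF$ with $\CC$ and $\Sigma$ with $\Omega$. The point $\mu=\overline{\lambda^\dagger}$ has $\mu^\dagger=\bar\lambda$ and $|\mu|=|\lambda|$, so \eqref{eq:K} at $\mu$ becomes \eqref{eq:Kvee}.
\end{proof}

\begin{cor}\label{cor:equiv}
The morphism $\K\colon\sA_{n,d}\to\sA_{d,n}$ is an equivalence with inverse $\K^\vee$.
\end{cor}

\begin{proof}
By \eqref{eq:K} and \eqref{eq:Kvee}, the monad $T=\K^\vee\K$ satisfies $\lambda^*T\cong\lambda^*$ for all $\lambda\in L$. So it preserves the subderivator of diagrams concentrated at a given $\lambda$. On this subderivator $\lambda^*$ is an equivalence, because $\{\lambda\}$ is a sieve in a cosieve. Hence $T$ is isomorphic to the identity there. The unit of a monad structure on an identity functor is invertible: the multiplication is a one-sided inverse, and natural endomorphisms of the identity commute (this is the argument of \cite[A1.1.1]{Jo}). Thus the unit $\eta$ of $T$ is invertible on diagrams concentrated at one point.

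For general $X$ we use induction on the size of the support. Let $\lambda$ be maximal in the support. Restricting $X$ to the cosieve generated by $\lambda$ and extending by zero gives a coherent morphism $X'\to X$. Here $X'$ is concentrated at $\lambda$, and the cone $X''$ has smaller support than $X$. Since $X$ is the fiber of a coherent morphism $X''\to\Sigma X'$ and $T$ is exact, $\eta$ is invertible at $X$.

The same formulas give $(\lambda^\dagger)^*\K\K^\vee\cong(\lambda^\dagger)^*$, and the same argument shows that the counit is invertible.
\end{proof}

\begin{prop}\label{prop:faces}
There is an isomorphism $\dd_1^*\,\K_{n,d+1}\cong\K_{n,d}\,\dhor$.
\end{prop}

\begin{proof}
Regard $G$ as the last $d$ columns of the rectangle $G'$ with $d+1$ columns. For $b\in[d]^n$, the subset $r(b+\one)\subseteq G'$ is the union of the first column and $r(b)\subseteq G$. Since $1^*\fib\cong0^*$, the restriction of $\fib^{G'}p^*X$ to the subsets containing the first column is $\fib^G(p^*X|_{\square^G})$. On $\square^G$ the first coordinate of $p$ is $0$, so $p^*X|_{\square^G}=p^*\dhor X$.
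\end{proof}

\section{The symmetry theorem}\label{sec:main}

\begin{thm}\label{thm:square}
For $n,d\geq1$ there is an isomorphism $\K_{d,n}\K_{n,d}\cong\Omega^{nd}\s_3^*$.
\end{thm}

\begin{proof}
Let $\lambda\in L_{n,d}$. We apply in turn \eqref{eq:Kvee} for $\K_{d,n}$, Proposition~\ref{prop:serre}, and \eqref{eq:K} for $\K_{n,d}$:
\[
(\lambda^\dagger)^*\,\K_{d,n}^{-1}\,\s_3^*\cong\Sigma^{|\lambda^\dagger|}\FF_\lambda\,\s_3^*\cong\Sigma^{|\lambda^\dagger|}\CC_\lambda\cong\Sigma^{nd}(\lambda^\dagger)^*\,\K_{n,d}.
\]
So the autoequivalence $\Omega^{nd}\K_{d,n}^{-1}\,\s_3^*\,\K_{n,d}^{-1}$ of $\sS_{d,n}$ satisfies \eqref{eq:hyp}. By Theorem~\ref{thm:rigid} it is isomorphic to the identity.
\end{proof}

\begin{eg}
For $n=d=1$ we have $\sA_{1,1}=\D^{[1]}$, $\K=\fib$ and $\s_3^*\cong\cof$. Theorem~\ref{thm:square} is then the familiar relation $\fib^3\cong\Omega$.
\end{eg}

To state the symmetry theorem we recall the duality morphism $\Psi_n$ of \cite[\S9]{Be}.

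\begin{con}\label{con:psi}
Let $X\in\D_{n,2}\simeq\D^{[n]}$, and let $X^0\in\D^{[n+1]}$ be its extension by zero. Identify $\square^{n+1}$ with the elementary cube $[\xi,\xi+\one]\subset P_{1,n}$. Then $\widetilde\Psi_nX\in\D_{1,n+1}$ is defined by
\[
(\widetilde\Psi_nX)|_{[\xi,\xi+\one]}\cong\fib^{\{1,\dots,n+1\}}\,c_!X^0=\K_{n+1,1}X^0,
\]
and $\Psi_n=(\s_3^*)^{n+1}\widetilde\Psi_n$.

This makes sense. By Proposition~\ref{prop:values}, the cube on the right vanishes at the non-injective points and has total fiber $\Omega^{n+1}X^0(n+1)=0$. The only injective vertex outside the slice is the final one. So restriction from such cubes to $sl\sS_{1,n}$ is an equivalence, whose inverse extends by zero and then completes to a cocartesian cube. By Theorem~\ref{thm:slice}, such cubes are equivalent to objects of $\D_{1,n+1}$.
\end{con}

\begin{thm}\label{thm:main}
Let $\D$ be a stable derivator. For $n\geq1$ and $k\geq2$ there are equivalences $\Phi_{n,k}\colon\D_{n,k}\to\D_{k-1,n+1}$ with the following properties, in which all iterated adjoints exist.
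\begin{enumerate}
\item $\Phi_{n,k}\circ\Phi_{k-1,n+1}\cong\id$.
\item $\s_3^*\circ\Phi_{n,k}\cong\Phi_{n,k}\circ\s_3^*$.
\item $\dv_{k-1,n+1}[a]\circ\Phi_{n,k+1}\cong\Phi_{n,k}\circ\dhor_{n,k}[a]$ for even $a\in\Z$, and\newline
$\dv_{k-1,n+1}[a]\circ\Phi_{n,k}\cong\Phi_{n,k+1}\circ\dhor_{n,k}[a]$ for odd $a\in\Z$.
\item $\dhor_{k-1,n+1}[a]\circ\Phi_{n+1,k}\cong\Phi_{n,k}\circ\dv_{n,k}[a]$ for even $a\in\Z$, and\newline
$\dhor_{k-1,n+1}[a]\circ\Phi_{n,k}\cong\Phi_{n+1,k}\circ\dv_{n,k}[a]$ for odd $a\in\Z$.
\item $\xi^*\circ\Phi_{n,k}\cong\xi^*$.
\item $\Phi_{n,2}=\Psi_n$.
\end{enumerate}
\end{thm}

In the odd case of (iii), \cite{Be} prints $\Phi_{n+1,k}$ in place of $\Phi_{n,k+1}$. The latter is the morphism for which the composite is defined.

\begin{proof}
Put $d=k-1$ and $\Phi_{n,k}=(\s_3^*)^n\K_{n,d}$. This is an equivalence by Corollary~\ref{cor:equiv}.

For (ii), apply Theorem~\ref{thm:square} to both bracketings of $\K_{n,d}\K_{d,n}\K_{n,d}$. This gives $\s_3^*\K_{n,d}\cong\K_{n,d}\s_3^*$.

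For (i), use this together with Theorem~\ref{thm:square} and Proposition~\ref{prop:basic}(ii):
\[
\Phi_{n,k}\Phi_{k-1,n+1}\cong(\s_3^*)^{n+d}\K_{n,d}\K_{d,n}\cong\Omega^{nd}(\s_3^*)^N\cong\id.
\]

For (iii), recall that $\dv_{k-1,n+1}=\dd_{n+1}^*$. By \eqref{eq:conj} and Proposition~\ref{prop:faces},
\[
\dd_{n+1}^*(\s_3^*)^n\K_{n,d+1}=(\s_3^*)^n\dd_1^*\,\K_{n,d+1}\cong(\s_3^*)^n\K_{n,d}\,\dhor_{n,k}.
\]
Thus $\dhor_{n,k}\cong\Phi_{n,k}^{-1}\,\dv_{k-1,n+1}\,\Phi_{n,k+1}$. By Proposition~\ref{prop:basic}(i) the right side has all iterated adjoints, and passing to them gives (iii) for every $a$.

For (iv), take (iii) for the pair $(k-1,n+1)$ and use (i) to move the equivalences to the other side.

For (v), the point $\s_3^n\xi\in P_{d,n}$ is the final point $(d,\dots,d)=0^\dagger$ of the slice, where $0\in L_{n,d}$ is the point $\xi\in P_{n,d}$. So $\xi^*\Phi_{n,k}=(0^\dagger)^*\K_{n,d}\cong\CC_0=\xi^*$ by \eqref{eq:K}.

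For (vi), note that $\s_3$ sends the point $\ep\in[1]^n$ of the slice of $P_{1,n}$ to $\xi+(\ep,1)$. Hence the slice of $\s_3^*\widetilde\Psi_nX$ is the face of $\K_{n+1,1}X^0$ on which the last coordinate is $1$. Since $1^*\fib\cong0^*$, this face is $\fib^{\{1,\dots,n\}}$ applied to the face of $p^*X^0$ on which the last coordinate is $0$. The latter face is $p^*X$. Therefore $\s_3^*\widetilde\Psi_n\cong\K_{n,1}$ and $\Psi_n\cong\Phi_{n,2}$. Properties (i)--(v) are invariant under isomorphism, so we may replace $\Phi_{n,2}$ by $\Psi_n$.
\end{proof}

Rigidity also shows that the theorem characterizes the equivalences.

\begin{cor}
Any family of equivalences $\Phi'_{n,k}$ satisfying \textup{(ii)}, \textup{(v)} and the case $a=0$ of \textup{(iii)} has $\Phi'_{n,k}\cong\Phi_{n,k}$ for all $n$ and $k$.
\end{cor}

\begin{proof}
We show by induction on $d=k-1$ that $g^*\Phi'_{n,k}\cong g^*\Phi_{n,k}$ for all injective points $g$ of the slice of $P_{d,n}$. Theorem~\ref{thm:rigid} then applies to $\Phi'_{n,k}\Phi_{n,k}^{-1}$.

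For $d=1$ we have $g=\s_3^m\xi$ for some $0\leq m\leq n$, and both sides are $\xi^*(\s_3^*)^m$ by (ii) and (v). For $d\geq2$, choose $i\in[1,N-1]$ that is not a coordinate of $g$. Then $g=\dd_ig'$ for an injective point $g'$ of the slice of $P_{d-1,n}$. Put $m=i-n-1$. By \eqref{eq:conj}, (ii) and (iii),
\[
g^*\Phi'_{n,k}\cong g'^*\,\Phi'_{n,k-1}\,(\s_3^*)^m\,\dhor_{n,k-1}\,(\s_3^*)^{-m}.
\]
The same holds for $\Phi$, and the induction hypothesis applies.
\end{proof}

\end{document}
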